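# Prolate spheroidal wave functions and their eigenvalues, uniformly in all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunster approximated the prolate spheroidal wave functions and their eigenvalues for large bandwidth $c$, bounded order $m$ and degree $n\le 2c(1-\delta)/\pi$. We remove both restrictions. A single quantization rule gives every eigenvalue with error less than $1$, for all $0\le m\le n$ and all $c>0$. The angular and radial functions are approximated uniformly in $m$, $n$ and $x$. We also determine the eigenvalues $\nu_n$ of the sinc kernel, and $1-\nu_n$, with a relative error that tends to zero uniformly in $n$. The main observation is that the Liouville transformations involved are univalent, so the Grunsky inequalities bound the error terms independently of all parameters.

## 1. Introduction

Let $c>0$ and let $0\le m\le n$ be integers. Put
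$$k=n-m,\qquad \mu=m/2,\qquad N=n+c+1,\qquad s=1-x^2 .$$
The prolate spheroidal wave equation is
$$(sy')'+\left(\lambda+c^2s-m^2/s\right)y=0. \tag{1}$$
Its eigenvalue $\lambda_n^m(c^2)$ belongs to the bounded solution $\operatorname{Ps}_n^m$ with $k$ zeros in $(-1,1)$. For $m=0$ these functions are also the eigenfunctions of the kernel $\sin c(x-t)/\pi(x-t)$ on $(-1,1)$, with eigenvalues $1>\nu_0>\nu_1>\dots>0$ [21].

### Previous results

Dunster [1] treats $c\to\infty$ with $m$ bounded and $n\le 2c(1-\delta)/\pi$. His eigenvalue relation determines $\lambda_n^m$ up to $O_{m,\delta}(1)$. His Bessel approximations have error $O(c^{-1})$. His parabolic cylinder approximation has error $O(c^{-2/3}\log c)$, improved to $O(c^{-1}\log c)$ for bounded $n$. His earlier paper [2] treats positive $\lambda$ of order $c^2$ and allows large $m$.

For $m=0$ and $\lambda>0$, Osipov [5] and Bonami and Karoui [3] give explicit estimates. The eigenvalue error in [3] is $O(\min\{n,\,1+c^2/\lambda\})$, which deteriorates at the transition $n\approx 2c/\pi$. Formal asymptotics, including that transition, appear in [6, 7, 8]. Gamma-function corrections to quantization rules near such singular values are known from [6] and from the local semiclassical theory of [9].

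Asymptotic equivalents are known for $1-\nu_n$ with $n$ fixed (Fuchs [10]) and for $\nu_n$ with $c$ fixed (Widom [11]). Landau and Widom [12] count the eigenvalues above a fixed threshold. The best uniform results I know are the following.

- For $n\ge 2c/\pi$ and $c\ge1$, Bonami and Karoui [4] determine $\nu_n$ up to a factor $n^{O(1)}$.
- For $2c/\pi-n\gtrsim\log^2c$, Kulikov [14] determines $\log(1-\nu_n)$ up to a constant factor.
- Upper bounds and orders of magnitude for the number of intermediate eigenvalues are given in [13, 15].
- With $L=\log\frac{1-\nu}{\nu}$, Azimifard [16] finds $\#\{n:\nu_n>\nu\}$ with error $O(\log c+|L|)$, for $6\le L\lesssim\log c$ and for $6\le -L\lesssim c^{1/3}$.

### New results

Constants in $O$, $\lesssim$ and $\asymp$ are absolute, except in limits where the other parameters are held fixed. The letters $C,N_0,c_0$ denote absolute constants.

For $\ell>m^2-c^2$ write
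$$p(x)=p_\ell(x)=c^2+\frac{\ell}{s}-\frac{m^2}{s^2}=\frac{c^2(a^2-x^2)(b^2-x^2)}{s^2},\qquad 0<a\le1\le b,$$
and define
$$A(\ell)=\int_0^a\sqrt{p(x)}\,dx,\qquad \eta(\ell)=\frac1\pi\int_0^\infty\left(\sqrt{p(it)}-c\right)dt .$$
We also need the Stirling remainder
$$\omega(v)=\log\Gamma(v+\tfrac12)-v\log v+v-\tfrac12\log2\pi\qquad(\operatorname{Re}v\ge0).$$
Put $\Phi(\ell)=A(\ell)-\operatorname{Im}\omega(\mu+i\eta(\ell))$.

**Theorem 1.** For all $0\le m\le n$ and all $c>0$, the equation
$$\Phi(\Lambda)=\tfrac\pi2\left(n-m+\tfrac12\right) \tag{2}$$
has a solution, and every solution satisfies
$$|\lambda_n^m(c^2)-\Lambda|<1 .$$

Fix any solution $\Lambda$. In the next theorem all quantities are evaluated at $\ell=\Lambda$. Put
$$z_\pm=\eta\pm\sqrt{\eta^2+\mu^2},\qquad P(z)=1-\frac{2\eta}{z}-\frac{\mu^2}{z^2},\qquad \alpha^2=\frac{4A}{\pi}.$$
Lemma 5 constructs increasing analytic functions $z$ on $[0,\infty)$ and $\zeta$ on $[0,1)$ with
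$$z'^2P(z)=p,\qquad z(a)=z_-,\quad z(1)=0,\quad z(b)=z_+,$$
$$\zeta'^2(\alpha^2-\zeta^2)=p,\qquad \zeta(0)=0 .$$
The approximants are the Hermite function $h_k(\zeta)=e^{-\zeta^2/2}H_k(\zeta)$ and the regular Coulomb function
$$F_\eta(z)=\frac{2^{\mu-1/2}e^{-\pi\eta/2}|\Gamma(\mu+\frac12+i\eta)|}{m!}\,z^{\mu+1/2}e^{-iz}\,{}_1F_1(\mu+\tfrac12-i\eta;\,m+1;\,2iz). \tag{3}$$
Let $x_0=0$ if $a>\frac12$, and $x_0=\frac23$ otherwise. Define
$$Y(x)=\begin{cases}(c|s|z')^{-1/2}F_\eta(z),&x>1,\\ e^{-\pi\eta}(csz')^{-1/2}F_{-\eta}(-z),&x_0\le x<1,\\ d\,(s\zeta')^{-1/2}h_k(\zeta),&0\le x<x_0,\end{cases}$$
where the constant $d$ makes $Y$ continuous at $x_0$.

Each piece is a constant times $|st'|^{-1/2}u(t)$, with $t=\log|z|$ or $t=-\zeta$. Here $\ddot u+Qu=0$ is one of two models, the first used with parameter $\pm\eta$:

- **(C)** $Q=e^{2t}-2\eta e^t-\mu^2$ and $u=e^{-t/2}F_\eta(e^t)$, on $I=\mathbb R$.
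- **(H)** $Q=2k+1-t^2$ and $u=h_k(-t)$, on $I=(-\infty,0]$.

Put $\sigma(t)=\int_{-\infty}^t\sqrt{\max(Q,0)}$. Let $M=|u|$ where $\sigma\le\frac12$, and $M=(u^2+\dot u^2/Q)^{1/2}$ where $\sigma>\frac12$. The envelope $\operatorname{env}Y$ is obtained from $|Y|$ by replacing $|u|$ with $M$. Thus it equals $|Y|$ in the non-oscillatory region and is the local amplitude elsewhere.

Let $y$ be the radial function $S_n^{m(1)}(x,c)$ for $x>1$, continued to $|x|<1$ so that $|s|^{-\mu}y$ is entire. On $(-1,1)$ it is a multiple of $\operatorname{Ps}_n^m$.

**Theorem 2.** Let $c\ge1$, $0\le m\le n$ and $N\ge N_0$. Then
$$|y(x)-Y(x)|\le C\,\frac{\log N}{N}\operatorname{env}Y(x)\qquad(x\ge0,\ x\ne1),$$
and $\|y\|_{L^2(0,1)}=\left(1+O(N^{-1}\log N)\right)\|Y\|_{L^2(0,1)}$. If $n\le2c(1-\delta)/\pi$, then for $x\ge x_0$ the factor $\log N$ may be replaced by a constant depending only on $\delta$.

The norm estimate supplies the usual normalization $\int_0^1(\operatorname{Ps}_n^m)^2=\frac{(n+m)!}{(2n+1)(n-m)!}$ with the same accuracy.

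For $m=0$ put
$$T(\ell)=2\pi\eta(\ell)-\omega\left(2A(\ell)/\pi\right),\qquad L_n=\log\frac{1-\nu_n}{\nu_n}.$$

**Theorem 3.** Let $m=0$. For all $n\ge0$ and $c>0$,
$$T(\Lambda-2)\le L_n\le T(\Lambda+2).$$
The lower bound requires $\Lambda-2>-c^2$, which holds if $n\ge2$ or $N\ge N_0$. For $N\ge N_0$,
$$L_n=T(\Lambda)+O\!\left(\frac{1+|\log((n+1)/c)|}{N}\right). \tag{4}$$

In particular, for $c\ge1$ both $\nu_n$ and $1-\nu_n$ are determined with relative error $O(N^{-1}\log N)$.

When $m=0$, $\eta(\ell)$ increases from $-c/\pi$ to $\infty$. Define $\mathcal A$ by $\mathcal A(\eta(\ell))=A(\ell)$, and put $\mathcal A=0$ on $(-\infty,-c/\pi]$.

**Corollary 4.** Let $c\ge c_0$.

(a) For every $\nu\in(0,1)$, with $L=\log\frac{1-\nu}\nu$,
$$\#\{n:\nu_n>\nu\}=\frac2\pi\mathcal A\!\left(\frac L{2\pi}\right)+O(1)=\frac{2c}\pi+\frac{L}{\pi^2}\log\frac{8\pi ec}{|L|}+O\!\left(1+\frac{L^2}c\right).$$

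(b) For $c/2\le n\le c$, with $\beta_n=L_n/2\pi$,
$$\tfrac\pi2\left(n+\tfrac12\right)=c+\beta_n\log4c-\operatorname{Im}\log\Gamma(\tfrac12+i\beta_n)+O\!\left(\frac{\beta_n^2+\log c}{c}\right).$$

Part (b) is a rigorous form of the transition formula derived formally by Slepian [6]. We treat only leading approximations, not the higher-order terms that [1, 2] provide in their ranges.

## 2. Preliminaries

We use the following classical facts [1; 20, Ch. 30].

- The eigenvalue $\lambda_n^m(c^2)$ is continuous in $c$ and is at least $n(n+1)-c^2$.
- For fixed $m,n$, it equals $-c^2+(2k+1)c+O(1)$ as $c\to\infty$.
- As $x\to\infty$,
$$cx\,y(x)=\sin(cx-n\pi/2)+o(1). \tag{5}$$

The substitution $w=|s|^{1/2}y$ turns (1) into
$$w''+(p_\lambda+s^{-2})w=0. \tag{6}$$
Write $\{t,x\}$ for the Schwarzian derivative. If $\ddot u+Qu=0$, then $\tilde w=|t'|^{-1/2}u(t(x))$ satisfies
$$\tilde w''+\left(t'^2Q+\tfrac12\{t,x\}\right)\tilde w=0. \tag{7}$$

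Binet's formula and the duplication formula give
$$\omega(v)=-\int_0^\infty\phi(t)e^{-vt}\,dt,\qquad \phi(t)=\frac1{t^2}-\frac1{2t\sinh(t/2)}.$$
Here $0<\phi\le\frac1{24}$, and $\phi$ is integrable and of bounded variation. Hence
$$|\omega(v)|\le|\omega(0)|=\tfrac12\log2<\tfrac\pi4,\qquad|\omega(v)|\lesssim\frac1{|v|},\qquad 0<\omega'(v)\le\frac1{24v^2}\ \ (v>0). \tag{8}$$

Put $B=cb$ and $\kappa=a/b$. Comparing the two expressions for $p$ gives
$$\ell=c^2(a^2+b^2-2),\qquad m^2=c^2(1-a^2)(b^2-1),\qquad c^2+\ell-m^2=a^2B^2. \tag{9}$$
On $[0,1]$ we have $bs\le\sqrt{b^2-x^2}\le b$. Also $\int_0^a s^{-1}\sqrt{a^2-x^2}\,dx=\frac\pi2(1-\sqrt{1-a^2})$. Therefore
$$\tfrac\pi4Ba^2\le A\le\tfrac\pi2Ba^2. \tag{10}$$

The function $A(\ell)$ increases continuously from $0$ to $\infty$. By (8), equation (2) therefore has a solution. At any solution,
$$A\asymp k+1,\qquad B\asymp N. \tag{11}$$
The first relation follows from (8). For the second, note that $B\ge c$, $B\ge m$ and $B\gtrsim A$. Conversely, $B\lesssim A$ if $a>\frac12$, while $B^2\le c^2+\frac43m^2$ if $a\le\frac12$.

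Let $\mathsf K,\mathsf E$ be the complete elliptic integrals of modulus $\kappa$, and $\mathsf K',\mathsf E'$ those of modulus $\kappa'=\sqrt{1-\kappa^2}$. For $\kappa<1$,
$$\frac{dA}{d\ell}=\frac{\mathsf K}{2B},\qquad\frac{d\eta}{d\ell}=\frac{\mathsf K'}{2\pi B},\qquad \mathsf K\lesssim\log\frac2{1-\kappa},\qquad\mathsf K'\lesssim\log\frac2\kappa. \tag{12}$$
When $m=0$,
$$(A,\pi\eta)=\begin{cases}c\,(\mathsf E-\kappa'^2\mathsf K,\ \kappa^2\mathsf K'-\mathsf E'),&\ell<0,\\ (c/\kappa)\,(\mathsf E,\ \mathsf K'-\mathsf E'),&\ell>0.\end{cases} \tag{13}$$

## 3. The Liouville transformations are univalent

In this section $\ell>m^2-c^2$ is arbitrary.

**Lemma 5.** The functions $z$ and $\zeta$ described in §1 exist. The function $z$ is univalent in $\operatorname{Re}x>0$. The function $\zeta$ is odd and univalent in $\mathbb C\setminus\{x\in\mathbb R:|x|\ge1\}$. Moreover,
$$\int_{z_+}^{z(x)}\sqrt P=\int_b^x\sqrt p=cx-A-\pi\mu+o(1)\qquad(x\to+\infty). \tag{14}$$

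*Proof.* Using principal square roots, define
$$\xi(x)=\int_0^x\frac{c\sqrt{a^2-t^2}\sqrt{b^2-t^2}}{1-t^2}\,dt,\qquad \xi_1(\zeta)=\int_0^\zeta\sqrt{\alpha^2-t^2}\,dt$$
in the open first quadrant, and
$$\xi_0(z)=A+\int_{z_-}^z\frac{\sqrt{t-z_-}\sqrt{t-z_+}}{t}\,dt$$
in the upper half-plane.

Since $0<\arg(z-z_-)\le\arg z\le\arg(z-z_+)<\pi$, we have $\operatorname{Re}\xi_0'>0$. In the same way $\operatorname{Re}\xi'>0$, and clearly $\operatorname{Re}\xi_1'>0$. The domains are convex, so all three maps are univalent.

We find their images by following the boundary. The map $\xi$ sends the positive imaginary axis onto itself. Along the positive real axis it behaves as follows.

- On $(0,a)$ it runs from $0$ to $A$.
- On $(a,1)$ it moves vertically down.
- At $1$, where $\xi'$ has residue $i\mu$, its real part increases by $\pi\mu$.
- On $(1,b)$ it moves vertically up.
- On $(b,\infty)$ it moves horizontally to the right.

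If $\mu>0$ the two vertical sides are infinite. If $\mu=0$ at most one of them is present, and it is finite.

Since $\xi'=c+O(x^{-2})$, integration along the imaginary axis gives $\xi(x)=cx+i\pi\eta+o(1)$ at infinity. So the last side has height $\pi\eta$. Taking real parts gives the second equality in (14).

The map $\xi_0$ runs from $-\infty$ to $A$ on $(-\infty,z_-)$. It then behaves like $\xi$, with $z_-,0,z_+$ in place of $a,1,b$. Indeed, the residue at $0$ is $i\mu$, and the last side has height $\pi\eta$ because $\xi_0=z-\eta\log z+\text{const}+o(1)$.

The map $\xi_1$ preserves the positive imaginary axis, runs from $0$ to $\pi\alpha^2/4=A$ on $(0,\alpha)$, and then moves vertically down to infinity.

Consider the closed quadrants
$$S_1=\{\operatorname{Re}\le A,\ \operatorname{Im}\le0\},\qquad S_2=\{\operatorname{Re}\ge A+\pi\mu,\ \operatorname{Im}\le\pi\eta\}.$$
The images of $\xi$, $\xi_0$ and $\xi_1$ are, respectively,
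$$\{\operatorname{Re}>0\}\setminus(S_1\cup S_2),\qquad\mathbb C\setminus(S_1\cup S_2),\qquad\{\operatorname{Re}>0\}\setminus S_1 .$$
The first is contained in the other two. Hence $z=\xi_0^{-1}\circ\xi$ and $\zeta=\xi_1^{-1}\circ\xi$ are univalent in the first quadrant.

The map $z$ takes values in the upper half-plane. It is continuous, real and increasing on $(0,\infty)$, and sends $a,1,b$ to $z_-,0,z_+$. The map $\zeta$ takes values in the first quadrant, is real on $(0,1)$, and is imaginary on the imaginary axis. Schwarz reflection gives the stated univalent extensions. Finally, $z$ is analytic at $0$ because $\xi$ and $\xi_0^{-1}$ are. ∎

Put $\tau=\log|z|$, and
$$R=s^{-2}-\tfrac12\{\tau,x\},\qquad R_1=s^{-2}-\tfrac12\{\zeta,x\}.$$

**Lemma 6.** For all values of the parameters,
$$|sR|\le\frac34+\frac1{4x^2}<1\quad(x>1),\qquad |sR|\le\frac14+\frac3{4x^2}\quad(0<x<1),$$
and $|sR_1|\le1$ on the imaginary axis.

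*Proof.* For $f$ univalent in the unit disc, let
$$D(v_1,v_2)=\frac{f'(v_1)f'(v_2)}{(f(v_1)-f(v_2))^2}-\frac1{(v_1-v_2)^2},\qquad\text{so that }D(v,v)=\tfrac16\{f,v\}.$$
The Grunsky inequalities [18, Ch. 4], applied to the sequence $\left(j\sum_i\gamma_iv_i^{j-1}\right)_{j\ge1}$, state that
$$\Big|\sum_{i,l}\gamma_i\gamma_lD(v_i,v_l)\Big|\le\sum_{i,l}\frac{\gamma_i\bar\gamma_l}{(1-v_i\bar v_l)^2}. \tag{15}$$
With one point this is the Kraus–Nehari bound $|\{f,v\}|\le6(1-|v|^2)^{-2}$ [17].

By Lemma 5, the square-root transform $f(v)=\left[z\left(\frac{1+v^2}{1-v^2}\right)\right]^{1/2}$ is odd and univalent in the disc. Apply (15) at the points $v,-v$ with weights $1,\pm1$:
$$|D(v,v)\pm D(v,-v)|\le(1-|v|^2)^{-2}\pm(1+|v|^2)^{-2}.$$
Also
$$\{\log f,v\}-\{\log v,v\}=\{f,v\}+\frac{f'^2}{2f^2}-\frac1{2v^2}=6D(v,v)+2D(v,-v).$$
Add four times the inequality with the plus sign to twice the one with the minus sign. This bounds the last expression in modulus by $6(1-|v|^2)^{-2}+2(1+|v|^2)^{-2}$.

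Now take $v^2=(x-1)/(x+1)$. Then $|dv/dx|=|v/s|$ and $\{\log v,x\}=2s^{-2}$. The chain rule for Schwarzians gives
$$2s^2|R|\le\frac{6|v|^2}{(1-|v|^2)^2}+\frac{2|v|^2}{(1+|v|^2)^2}.$$
For $x>1$ we have $|v|^2/(1-|v|^2)^2=|s|/4$ and $|v|^2/(1+|v|^2)^2=|s|/(4x^2)$. For $0<x<1$ these two values are interchanged. This proves the bounds on $R$.

For $R_1$, use the map $x=2v/(1+v^2)$ from the disc onto the domain of $\zeta$. We have $\{v,x\}=\frac32s^{-2}$, and on the imaginary axis $|dv/dx|/(1-|v|^2)=1/(2\sqrt s)$. There the Kraus–Nehari bound gives $|\{\zeta,x\}-\frac32s^{-2}|\le\frac3{2s}$. Since $s\ge1$, it follows that $|sR_1|\le\frac1{4s}+\frac34\le1$. ∎

## 4. Proof of Theorem 1

As in [1], we read off the eigenvalue from the phase of the radial function. Lemma 6 lets us do this by Sturm comparison.

**The phase of the approximant.** Fix $\ell>m^2-c^2$ and let $\tilde w=z'^{-1/2}F_\eta(z)$ on $(1,\infty)$. By (7), it solves (6) with $\lambda$ replaced by the function $\ell-sR(x)$. By Lemma 6, this function lies strictly between $\ell-1$ and $\ell+1$.

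For a solution $w$ that behaves like a positive multiple of $(x-1)^{\mu+1/2}$, let $\vartheta=\arg(w'+icw)$ be the continuous Prüfer angle with $\vartheta(1+)=0$.

The standard asymptotics of $F_\eta$ and $F_\eta'$ [20, §§13.7, 33.2] give, as $z\to\infty$,
$$\arg(F_\eta'+iF_\eta)=z-\eta\log2z-\tfrac\pi2(\mu-\tfrac12)+\operatorname{Im}\log\Gamma(\mu+\tfrac12+i\eta)+o(1),$$
with $|F_\eta'+iF_\eta|\to1$. Here the argument is continued from the value $0$ at $z=0+$. A priori the formula holds only modulo $2\pi$. But it is locally uniform in $(\mu,\eta)\in[0,\infty)\times\mathbb R$, so the multiple of $2\pi$ is constant. That multiple is zero at $(\frac12,0)$, where $F_\eta=\sin z$.

With $v=\mu+i\eta$, an elementary integration gives
$$\int_{z_+}^z\sqrt P=z-\eta\log2z-\tfrac\pi2\mu+\operatorname{Im}(v\log v-v)+o(1).$$
We have $z'\to c$ and $z''\to0$, and the zeros of $\tilde w$ correspond to those of $F_\eta$. So by (14) the Prüfer angle of $\tilde w$ is
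$$cx-\Phi(\ell)-\pi\mu+\pi/4+o(1). \tag{16}$$

**Comparison.** For real $\lambda$, let $w_\lambda\sim(x-1)^{\mu+1/2}$ solve (6). The Prüfer angle of a solution of $w''+Vw=0$ satisfies
$$\vartheta'=c+c^{-1}(V-c^2)\sin^2\vartheta .$$
In our equations $V-c^2$ is integrable at infinity. So the angle of $w_\lambda$ has the form
$$cx-\Theta(\lambda)-\pi\mu+\pi/4+o(1),$$
where $\Theta$ is continuous in $(\lambda,c)$.

Let $w_1,w_2$ be two of the functions $w_\lambda,\tilde w$, with coefficients $V_1>V_2$. The Wronskian $w_1w_2'-w_1'w_2$ vanishes at $1$ and has derivative $(V_1-V_2)w_1w_2$. Hence $\vartheta_1>\vartheta_2$ near $1$. Also
$$(\vartheta_1-\vartheta_2)'\ge-c^{-1}|V_2-c^2|\,|\vartheta_1-\vartheta_2|,$$
so the difference stays positive and has a positive limit.

Since $s<0$ on $(1,\infty)$, it follows that $\Theta$ is strictly increasing and that
$$\Theta(\ell-1)<\Phi(\ell)<\Theta(\ell+1)\qquad(\ell>m^2-c^2). \tag{17}$$

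**The phase at an eigenvalue.** By (5),
$$\Theta(\lambda_n^m)=\tfrac\pi2(k+\tfrac12)+j\pi$$
for an integer $j$. By continuity, $j$ does not depend on $c$.

Let $c\to\infty$ with $m,n$ fixed, and take $\ell=\lambda_n^m\pm1=-c^2+(2k+1)c+O(1)$. By (9), $a\to0$, $b\to1$ and $ca^2\to2k+1$. Hence $A(\ell)\to\frac\pi2(k+\frac12)$. By (17),
$$\Phi(\lambda_n^m-1)<\Theta(\lambda_n^m)<\Phi(\lambda_n^m+1).$$
Together with (8), this forces $j=0$.

Thus $\Theta(\lambda_n^m)=\Phi(\Lambda)$ for every $c>0$. By (17) this number lies strictly between $\Theta(\Lambda-1)$ and $\Theta(\Lambda+1)$. The monotonicity of $\Theta$ finishes the proof. ∎

The equality $j=0$ also shows that $|s|^{-\mu}y$ is positive at $x=1$.

## 5. Proof of Theorem 2

### A stability lemma

We use Olver's Volterra equation method [19], with constants that do not depend on $\mu$, $\eta$ or $k$.

In either model, let $t_*$ be the zero of $Q$, or $-\infty$ if there is none. Define $t_0,t_1$ by $\sigma(t_0)=\frac14$ and $\sigma(t_1)=\frac12$. Put
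$$g(t)=Q^{-1/2}\quad(t\ge t_0),\qquad g(t)=\min\{|Q|^{-1/2},\,t_1-t\}\quad(t<t_0).$$

**Lemma 7.** The following hold in models (C) and (H).

(a) Let $r$ be a real measure on $I$ with $J(t)=\int_{-\infty}^tg\,d|r|<\infty$. Then $\ddot v+(Q+r)v=0$ has a solution with $|v-u|\le(e^{CJ}-1)M$.

(b) If $\rho\ge0$ and $\rho/Q$ is nonincreasing on $(t_*,t_2)$, then $\int_{-\infty}^{t_2}M^2\rho\,dt\lesssim\int_{-\infty}^{t_2}u^2\rho\,dt$.

*Proof. Step 1: the oscillatory region.* For $t>t_*$ we have $\dot Q\ge0$ and $4Q\ddot Q\le5\dot Q^2$. This is clear for (H). For (C), put $q=e^{2t}+\mu^2$. Then
$$\dot Q=Q+q,\qquad 0\le\ddot Q\le Q+3q,\qquad 5(Q+q)^2-4Q(Q+3q)=(Q-q)^2+4q^2 .$$
So $f=Q^{-1/4}$ is convex and nonincreasing. Hence
$$\theta:=\dot QQ^{-3/2}=4f|\dot f|$$
is nonincreasing. Moreover $\sigma=\int f^{-2}\le1/(f|\dot f|)$, that is,
$$0\le\theta\le4/\sigma. \tag{18}$$

For a solution $v$ of $\ddot v+Qv=0$, put $\mathcal E_v=Q^{1/2}v^2+Q^{-1/2}\dot v^2$. Then $|v\dot v|\le\mathcal E_v/2$, and
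$$\left|\frac{d\log\mathcal E_v}{d\sigma}\right|\le\frac\theta2,\qquad\frac d{dt}\left(\mathcal E_v+\tfrac12\theta v\dot v\right)=\tfrac12\dot\theta\,v\dot v .$$
Use the first relation for $\frac14\le\sigma\le2$. Use the second for $\sigma\ge2$, where $\theta\le2$ is monotone. They show that $\mathcal E_v$ varies by at most an absolute factor on $t\ge t_0$.

In the variable $\sigma$ the equation reads $v_{\sigma\sigma}+\frac12\theta v_\sigma+v=0$. For $t\ge t_0$ its coefficients are bounded, and so is $d\log Q/d\sigma=\theta$. Therefore, for every interval $\Delta$ of $\sigma$-length $\frac14$ in $t\ge t_0$,
$$\mathcal E_v\asymp\int_\Delta Q^{1/2}v^2\,d\sigma. \tag{19}$$

For $t>t_1$ we have $M^2\rho\,dt=\mathcal E_u(\rho/Q)\,d\sigma$. For $t>t_0$ we have $u^2\rho\,dt=Q^{1/2}u^2(\rho/Q)\,d\sigma$. Divide $\sigma\ge\frac14$ into intervals of length $\frac14$, and use (19) to compare each interval with the preceding one. This proves (b).

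*Step 2: the non-oscillatory region.* We claim that $u>0$ on $t\le t_1$ and that
$$G(t'):=u(t')^2\int_{t'}^{t_1}u^{-2}\,dt\lesssim g(t')\qquad(t'\le t_1). \tag{20}$$

On $t\le t_*$ the function $u$ is positive, increasing and convex. Let $l$ be its tangent line at $t_*$, or the constant $u(-\infty)>0$ if $t_*=-\infty$. For $t_*<t\le t_1$, monotonicity of $Q$ gives
$$\int_{t_*}^t(t-t')Q(t')\,dt'\le\sigma(t)^2/2\le\tfrac18 .$$
Hence $\frac78l\le u\le l$ on $(t_*,t_1]$. It follows that $u(t)\ge\frac78u(t')$ for $t'\le t\le t_1$, so $G(t')\le2(t_1-t')$. If $t'>t_*$, then $t_1-t'\le\frac12Q(t')^{-1/2}$, and (20) follows.

Now let $t'=t_*-h$ with $h>0$, and put $L=|Q(t')|^{-1/2}$. We must show $G(t')\lesssim L$. The factorizations $Q=(e^t-z_+)(e^t-z_-)$ in (C) and $Q=t_*^2-t^2$ in (H) give
$$|Q|\ge\tfrac14L^{-2}\ \text{ on }[t',t'+h/2],\qquad Q(t_*+h)\ge\tfrac13L^{-2}\ \text{ if }t_*+h\in I.$$

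- If $h\le2L$, the second inequality gives $t_1\le t_*+h+L$. So $G(t')\le10L$.
- If $h>2L$, the first gives $\dot u(t'+L)\ge u(t')/(4L)$. By convexity and $u\ge\frac78l$, we get $u(t)\gtrsim u(t')\left(1+(t-t')/L\right)$ on $[t',t_1]$. Again $G(t')\lesssim L$.

*Step 3: the Volterra equation.* Let $K(\cdot,t')$ solve $\ddot v+Qv=0$ with value $0$ and derivative $1$ at $t'$. We show that
$$|K(t,t')|\,M(t')\lesssim g(t')M(t)\qquad(t'\le t). \tag{21}$$

- For $t\le t_1$ this follows from (20), since $K=u(t)u(t')\int_{t'}^tu^{-2}$.
- For $t>t_1$ and $t'\le t_0$, apply the previous case and (19) on $[t_0,t_1]$. This gives $u(t')^2\mathcal E_K\lesssim g(t')^2\mathcal E_u$, which implies (21).
- For $t>t_1$ and $t'\ge t_0$, use $\mathcal E_K(t')=Q(t')^{-1/2}$ and $M(t')^2\le Q(t')^{-1/2}\mathcal E_u(t')$, together with Step 1.

By (21), the $j$-th term in the iteration of $v(t)=u(t)-\int_{t'<t}K(t,t')v(t')\,dr(t')$ is at most $M(CJ)^j/j!$. This proves (a). ∎

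### Application of the lemma

Take $\ell=\Lambda$, $\lambda=\lambda_n^m$ and $\varepsilon=N^{-1}\log N$.

*Step 1: $|sR|\lesssim1$ for $x\ge x_0$.* By Lemma 6, only the case $a>\frac12$, $0\le x\le\frac14$ needs proof. There $p\asymp N^2$, and the first two derivatives of $\log p$ are bounded. So $\sigma=\int_x^a\sqrt p$ satisfies $\sigma\gtrsim N$ and $\{\sigma,x\}=O(1)$. By (18),
$$|\{\sigma,\tau\}|\,\tau'^2=\frac{5\dot Q^2-4Q\ddot Q}{8Q^2}\cdot\frac pQ\le\theta^2p\lesssim1 .$$
Hence $\{\tau,x\}=\{\sigma,x\}-\{\sigma,\tau\}\tau'^2$ is bounded, as required.

*Step 2: the Coulomb pieces.* On each of $[x_0,1)$ and $(1,\infty)$, the function $v=|\tau'|^{1/2}w$ satisfies $\ddot v+(Q+r)v=0$ in the variable $\tau$, where
$$r=\frac{\lambda-\Lambda+sR}{s\,\tau'^2}.$$
We put $r=0$ outside the range of $\tau$. By Theorem 1 and Step 1 the numerator is bounded. Since $Q\tau'^2=p$,
$$g|r|\,|d\tau|\lesssim\frac{dx}{c\sqrt{|a^2-x^2|\,|b^2-x^2|}}. \tag{22}$$
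The integral of the right side over $(0,\infty)$ is $(2\mathsf K+\mathsf K')/B$. As $c\ge1$, (10) and (11) give $\kappa\gtrsim N^{-3/2}$. So $J\lesssim\varepsilon$ whenever $1-\kappa\ge1/N$.

Suppose instead that $1-\kappa<1/N$. Then $|a-1|,|b-1|\le2/N$ and $c\asymp N$. By (9), $m=O(1)$ and $\Lambda=O(N)$, and hence $\eta=O(1)$. By (22), the set $|x-1|\ge4/N$ contributes $O(\varepsilon)$ to $J$.

The first equality in (14) gives $z(2)\asymp N$. Koebe's growth and distortion theorems [18, Ch. 2] then give $z'\asymp N$ on $[\frac12,2]$. So for $|x-1|\le4/N$,
$$|z|\asymp N|x-1|,\qquad |r|\,|d\tau|\lesssim dx .$$
Also $g\lesssim1+|\tau|$. Indeed, $t_1\le C$, and for $t\ge t_0$ the inequality $\dot Q\ge Q$ gives $Q^{-1/2}\le\theta\le16$. The set $|x-1|\le4/N$ therefore contributes $O(1/N)$, and again $J\lesssim\varepsilon$.

Lemma 7(a) now gives solutions $y_\pm$ of (1), one on each side of $1$, with
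$$|y_\pm-Y|\lesssim\varepsilon\operatorname{env}Y,\qquad y_\pm/Y\to1\quad(x\to1).$$
By (3), $|s|^{-\mu}Y$ has the same positive limit from both sides of $1$. Hence $y_\pm=\gamma y$ with a single constant $\gamma$.

As $x\to\infty$, (16) and (2) give $cxY=\sin(cx-n\pi/2)+o(1)$, and $cx\operatorname{env}Y\to1$. Comparison with (5) yields $\gamma=1+O(\varepsilon)$. This proves the estimate for $x\ge x_0$.

Suppose now that $n\le2c(1-\delta)/\pi$. We may assume $c\ge4/\delta$, since otherwise $\log N$ is bounded in terms of $\delta$. Then $b\lesssim1$ by (11), and
$$c\int_0^a\sqrt{\frac{a^2-x^2}{1-x^2}}\,dx\le A\le(1-\delta)c+2 .$$
So $a$ is bounded away from $1$ in terms of $\delta$. The integral of (22) over $x\ge x_0$ is then $O_\delta(1/N)$. This proves the last assertion of the theorem.

*Step 3: the Hermite piece.* Let $a\le\frac12$. We first show $|\mu+i\eta|\gtrsim N$. If $b\ge2$, (9) gives $m\gtrsim B$. If $b\le2$, then $c\asymp N$, and $(\mu+i\eta)/c$ is a continuous function of $(a,b)\in[0,\frac12]\times[1,2]$. It does not vanish, because $\mu=0$ forces $b=1$ and then $\eta<0$.

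By (2) and (8), it follows that $\alpha^2=2k+1+O(1/N)$. Also $\zeta'(0)^2=a^2B^2/\alpha^2\asymp N$. Since $\zeta$ is univalent in the unit disc, on $[0,\frac34]$ we have
$$\zeta'\asymp\sqrt N,\qquad\zeta''/\zeta'=O(1),\qquad\{\zeta,x\}=O(1),\qquad\zeta'^2(2k+1-\zeta^2)=p+O(1).$$
So $\tilde w=\zeta'^{-1/2}h_k(\zeta)$ solves an equation (7) whose coefficient differs from that of (6) by $O(1)$.

Next we compare logarithmic derivatives at $\frac23$. On $[\frac23,\frac34]$ we have $-p\asymp N^2$. For $\zeta>\sqrt{2k+1}$ we have $-h_k'/h_k\ge\sqrt{\zeta^2-2k-1}$, because $h_k'^2-(\zeta^2-2k-1)h_k^2$ decreases to $0$. Hence $\tilde w>0$ and $-\tilde w'/\tilde w\gtrsim N$ on $[\frac23,\frac34]$.

The function $sp_\lambda$ is decreasing on $(0,1)$ and negative at $\frac23$. We have $(sy')'=-sp_\lambda y$, with $y>0$ near $1$ and $sy'\to0$ at $1$. Hence $y$ and $w$ are positive and decreasing on $[\frac23,1)$.

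Put $\Pi=w\tilde w$ and $\mathcal W=w'\tilde w-w\tilde w'$. On $[\frac23,\frac34]$,
$$-\Pi'\gtrsim N\Pi,\qquad|\mathcal W|\le-\Pi',\qquad|\mathcal W'|\lesssim\Pi .$$
By the mean value theorem, $|\mathcal W|\lesssim\Pi(\frac23)/N$ at some point of the right half of this interval. Integrating $\mathcal W'$ gives the same bound at $\frac23$. Thus
$$w'/w-\tilde w'/\tilde w=O(1/N)\qquad\text{at }x=\tfrac23 .$$

Let $t=-\zeta$ and $t_3=-\zeta(\frac23)$. On $[t_3,0]$, let $v$ be the multiple of $\zeta'^{1/2}w$ with $v(t_3)=u(t_3)$. Put $v=u$ for $t<t_3$. Then $\ddot v+(Q+r)v=0$ in model (H). Here $r$ consists of a density $O(1/N)$ on $[t_3,0]$ and an atom of mass $O(N^{-3/2})$ at $t_3$.

Since $|t_3|\lesssim\sqrt N$ and $|Q(t_3)|\asymp N$, we get $J\lesssim\varepsilon$. The solution in Lemma 7(a) equals $u$ for $t<t_3$, so it is $v$. Thus $|v-u|\lesssim\varepsilon M$. By Step 2, $y(\frac23)=(1+O(\varepsilon))Y(\frac23)$. The estimate on $[0,\frac23]$ follows.

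*Step 4: the norm.* It suffices to show $\|\operatorname{env}Y\|_{L^2(0,1)}\lesssim\|Y\|_{L^2(0,1)}$.

On $[x_0,1)$, $Y^2dx$ is a constant times $u^2\rho\,|d\tau|$, where $\rho/Q=1/(sp)$. This ratio decreases in $\tau$ where $p>0$, so Lemma 7(b) applies. On $[0,x_0)$ the corresponding weight is comparable to a constant, and Lemma 7(b) applies with $\rho=\mathbf 1_{[t_3,0]}$. ∎

## 6. The sinc kernel

Let $m=0$ and $\lambda=\lambda_n^0$. On the imaginary axis $x=it$, equation (6) becomes
$$W''=\left(c^2+\lambda/s+s^{-2}\right)W,\qquad s=1+t^2. \tag{23}$$
The coefficient is positive. So the solution with $W\sim e^{-ct}$ as $t\to\infty$ is positive and decreasing.

**Lemma 8.** This solution satisfies $-W(0)W'(0)=c\,(1-\nu_n)/\nu_n$.

*Proof.* Let $\psi=\operatorname{Ps}_n^0$. It is entire and satisfies the sinc kernel equation for all real $x$ [21]. For $\operatorname{Im}x>0$ put
$$Z(x)=\frac1\pi\int_{-1}^1\frac{e^{ic(x-t)}}{x-t}\,\psi(t)\,dt .$$
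The operators $\partial_x(1-x^2)\partial_x-c^2x^2$ and $\partial_t(1-t^2)\partial_t-c^2t^2$ agree on this kernel. Integration by parts shows that $Z$ solves (1). Hence $Z$ continues analytically to $\mathbb R\setminus\{\pm1\}$, and $\mathcal W=s(\psi Z'-\psi'Z)$ is constant.

The integral equation and the Plemelj formula give
$$\operatorname{Im}Z=\nu_n\psi\ \text{ on }(1,\infty),\qquad\operatorname{Im}Z=(\nu_n-1)\psi\ \text{ on }(-1,1).$$
Therefore $s\operatorname{Im}(\bar ZZ')$ equals $-\nu_n\mathcal W$ on $(1,\infty)$ and $(1-\nu_n)\mathcal W$ on $(-1,1)$.

At infinity $Z=e^{icx}(\gamma/x+O(x^{-2}))$, and $\gamma\ne0$ by (5). Letting $x\to+\infty$ gives
$$\nu_n\mathcal W=c|\gamma|^2 .$$
On the imaginary axis $Z(it)=-i\gamma W(t)/\sqrt{1+t^2}$. Evaluating at $0$ gives
$$(1-\nu_n)\mathcal W=-|\gamma|^2W(0)W'(0).$$
Dividing the two identities proves the lemma. ∎

### Proof of Theorem 3

Fix $\ell>-c^2$. Write $\zeta(it)=i\rho(t)$ and $q=\alpha^2/2=2A/\pi$. Let $U$ be the parabolic cylinder function, and put
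$$\widetilde W(t)=\rho'^{-1/2}\,U(q,\sqrt2\rho)>0 .$$
This function solves (23) with $\lambda$ replaced by $\ell-sR_1$, which lies in $[\ell-1,\ell+1]$ by Lemma 6.

Since $\rho$ is odd, the values of $U$ and $U'$ at $0$ [20, §12.2] give
$$-\widetilde W(0)\widetilde W'(0)=\sqrt\pi/\Gamma(q+\tfrac12).$$
As $t\to\infty$ we have $\rho\rho'\to c$, and
$$ct+\pi\eta+o(1)=\int_0^\rho\sqrt{2q+r^2}\,dr=\frac{\rho^2}2+q\log(\sqrt2\rho)+\frac q2\log\frac eq+o(1).$$
With $U(q,x)\sim x^{-q-1/2}e^{-x^2/4}$ this gives
$$\widetilde W\sim2^{-1/4}c^{-1/2}(e/q)^{q/2}e^{-\pi\eta}e^{-ct}.$$
Rescale $\widetilde W$ so that $\widetilde W\sim e^{-ct}$. Then
$$-\widetilde W(0)\widetilde W'(0)=c\,e^{T(\ell)}. \tag{24}$$

Now suppose that $W_j''=V_jW_j$ for $j=1,2$, with $V_1\ge V_2$, $W_j>0$, $W_j\sim e^{-ct}$ and $W_j'(0)<0$. Then
$$W_1W_2'-W_1'W_2=\int_t^\infty(V_1-V_2)W_1W_2\ge0 .$$
So $W_1/W_2$ decreases to $1$, and $-W_1'/W_1\ge-W_2'/W_2$. Hence $-W_1(0)W_1'(0)\ge-W_2(0)W_2'(0)$.

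By Theorem 1, $\ell-sR_1>\lambda$ when $\ell=\Lambda+2$, and $\ell-sR_1<\lambda$ when $\ell=\Lambda-2$. Lemma 8 and (24) now give the two inequalities. If $n\ge2$, then $\Lambda+c^2>n(n+1)-1>2$, so $T(\Lambda-2)$ is defined.

To prove (4), note that (9)–(11) give $\Lambda+c^2\asymp(n+1)N$. For $N\ge N_0$ and $|\ell-\Lambda|\le2$, it follows that
$$\ell+c^2=(\Lambda+c^2)\left(1+O(1/N)\right)>0 .$$
When $m=0$ we have $\{ca,cb\}=\{c,\sqrt{\ell+c^2}\}$. Hence, for all such $\ell$,
$$B\asymp N,\qquad A\asymp n+1,\qquad\log(2/\kappa)\lesssim1+\left|\log\tfrac{n+1}c\right|.$$
By (12), $\eta(\ell)-\eta(\Lambda)$ is within the error allowed in (4).

By (8), the term $\omega(2A/\pi)$ varies by $O\left(|A(\ell)-A(\Lambda)|/(n+1)^2\right)$. If $\kappa(\Lambda)\le\frac12$, this is $O(1/N)$ by (12). Otherwise $n+1\asymp N$, and it is $O(1/N)$ because $A\asymp n+1$. ∎

### Proof of Corollary 4

By (12), $\mathcal A'=\pi\mathsf K/\mathsf K'$ for $\eta>-c/\pi$, and this depends only on $\eta/c$. It is bounded when $\eta/c$ stays away from $0$. Near $\eta=0$, (13) and the standard expansions of elliptic integrals give
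$$|\eta|/c=\tfrac14\kappa'^2+O(\kappa'^4),\qquad\pi\mathsf K/\mathsf K'=\log(16/\kappa'^2)+O(\kappa'^2).$$
Since $\mathcal A(0)=c$, we obtain for all real $\eta$
$$0\le\mathcal A'(\eta)\lesssim1+\log_+\frac c{|\eta|},\qquad\mathcal A(\eta)=c+\eta\log\frac{4ec}{|\eta|}+O\!\left(\frac{\eta^2}c\right). \tag{25}$$
Put $\eta_n=\eta(\Lambda)$ and $\beta_n=L_n/2\pi$. By (4) and (8),
$$|\beta_n-\eta_n|\lesssim1/\min(n+1,c).$$

(a) If $\eta_n\le-c/10$, then $\mathcal A'$ is bounded between $\eta_n$ and $\beta_n$. Otherwise $n+1\asymp\mathcal A(\eta_n)\gtrsim c$, so $|\beta_n-\eta_n|\lesssim1/c$ and (25) applies. In both cases
$$\tfrac2\pi\mathcal A(\beta_n)=\tfrac2\pi\mathcal A(\eta_n)+O(1)=n+O(1).$$
The sequence $\beta_n$ increases, $\mathcal A$ is nonnegative and nondecreasing, and $\nu_n>\nu$ exactly when $\beta_n<L/2\pi$. This gives the first formula. The second follows from (25).

(b) By (2) and (25),
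$$\tfrac\pi2(n+\tfrac12)=c+\eta_n\log4c-\operatorname{Im}\log\Gamma(\tfrac12+i\eta_n)+O(\eta_n^2/c).$$
In the stated range $|\eta_n|\lesssim c$, so the derivative of the main term with respect to $\eta_n$ is $O(\log c)$. Replacing $\eta_n$ by $\beta_n=\eta_n+O(1/c)$ completes the proof. ∎
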